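\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cusp}{Cusp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

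\begin{document}
\title{The $p$-local homology of Coxeter groups in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Coxeter group $W$ of finite rank and every odd prime $p$, we express $H_*(W,\Zp)$ as the homology of explicit chain complexes indexed by the conjugacy classes of finite parabolic subgroups. A decomposition of the same shape holds for $H_*(W,\F_2)$. We deduce that, for $p\geq5$ and $k\geq1$, the group $H_k(W,\Zp)$ vanishes for all $p$-free $W$ if and only if $2p\ell\leq k<(2p-3)(\ell+1)$ for some $\ell\geq0$. The vanishing for $\ell=0$ is a theorem of Akita.
\end{abstract}

\maketitle

\section{Introduction}
A Coxeter group $W$ is given by a labelled graph, and one would like to read its homology from that graph. This was done in degree two by Howlett \cite{howlett} and in degree three by Boyd \cite{boyd}. In higher degrees there is a vanishing theorem due to Akita \cite{akita}. For an odd prime $p$, he calls $W$ \emph{$p$-free} if no finite label $m(s,t)$ is divisible by $p$, and he proves that such groups satisfy
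\[
H_k(W,\Zp)=0\qquad(1\leq k\leq 2(p-2)).
\]
In this paper we remove both the hypothesis on $W$ and the bound on $k$, by giving a formula for $H_k(W,\Zp)$ in general.

Let $M(m,d)$ be the complex $\Zp\xrightarrow{\,m\,}\Zp$ in degrees $d+1$ and $d$. For $a\geq1$, let $\cI_a$ be the set of integer sequences $I=(s_1,\epsilon_2,s_2,\dots,\epsilon_a,s_a)$ with $s_j\geq1$, $\epsilon_j\in\{0,1\}$ and
\[
s_{j-1}\leq ps_j-\epsilon_j\quad(2\leq j\leq a),\qquad
2s_1>1+\sum_{j\geq2}\bigl(2(p-1)s_j-\epsilon_j\bigr).
\]
Put $d(I)=2(p-1)\sum_js_j-1-\sum_{j\geq2}\epsilon_j$. We attach a complex $L(\Gamma)$ to each connected Coxeter graph $\Gamma$ of finite type. The two basic families are
\[
L(A_{p^a-1})=\bigoplus_{I\in\cI_a}M(p,d(I)),\qquad
L(I_2(m))=\bigoplus_{i\geq1}M(m,4i-1)\quad(p\mid m).
\]
They agree for $A_2=I_2(3)$ and $p=3$. Writing $\Sym^rL=(L^{\otimes r})_{\symm_r}$ for the graded symmetric power, we further set
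\begin{equation}\label{six}
\begin{aligned}
p=3:\quad &L(F_4)=L(A_2)^{\otimes2}, &&L(H_4)=\Sym^2L(A_2),\\
&L(E_6)=\Sym^3L(A_2), &&L(E_8)=\Sym^4L(A_2),\\
p=5:\quad &L(H_4)=\Sym^2L(I_2(5)), &&L(E_8)=\Sym^2L(A_4),
\end{aligned}
\end{equation}
and $L(\Gamma)=0$ in all other cases. For a finite parabolic subgroup $P$ of $W$ whose irreducible components have types $\Gamma_1,\dots,\Gamma_r$, let
\[
L_P=L(\Gamma_1)\otimes\dots\otimes L(\Gamma_r),
\]
which means $\Zp$ if $P=1$. The normalizer $N(P)$ permutes the components of $P$, and acts on $L_P$ by permuting the factors with the Koszul signs. Finally, let $\Sigma^P$ be the fixed set of $P$ in the Davis complex $\Sigma$, with the cell structure induced by the Coxeter cells (see \S\ref{sec-davis}).

\begin{thm}\label{main-thm}
Let $W$ be a Coxeter group and $p$ an odd prime. For all $k\geq0$,
\[
H_k(W,\Zp)\cong\bigoplus_{(P)}H_k\bigl(L_P\otimes_{N(P)}C_*(\Sigma^P)\bigr),
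\]
where $(P)$ runs over the conjugacy classes of finite parabolic subgroups of $W$. The same formula holds for $H_k(W,\F_2)$ if $L_P$ is taken to be the graded $N(P)$-module $\Cusp(P)$ of \eqref{cusp}, with zero differential.
\end{thm}

The tensor product here is the ordinary one, not the derived one. Thus, for odd $p$, no group homology is left on the right hand side. It is the homology of a complex which is free of finite rank in each degree and is assembled from the subgraphs of finite type; see \eqref{graded}. As an application, we find all the degrees in which a vanishing theorem holds, with or without $p$-freeness.

\begin{thm}\label{vanish-thm}
Let $p$ be an odd prime and $k\geq1$.
\begin{enumerate}
\item Suppose $p\geq5$. Then $H_k(W,\Zp)=0$ for every $p$-free Coxeter group $W$ if and only if
\[
2p\ell\leq k<(2p-3)(\ell+1)\quad\text{for some integer }\ell\geq0.
\]
\item One has $H_k(W,\Zp)=0$ for every Coxeter group $W$ if and only if $k\in\{1,2\}$, or $k\in\{4,5\}$ and $p\geq5$, or $k=8$ and $p\geq7$.
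\end{enumerate}
\end{thm}

Akita's range is the case $\ell=0$ of (1). For $p=5$, the degrees in (1) are $1,\dots,6$, then $10,\dots,13$, and $20$. For $p\geq5$ we also obtain closed formulas for $H_k(W,\Zp)$ when $W$ is $p$-free and $k\leq4p-7$ (Proposition \ref{first-band}), and when $W$ is arbitrary and $k\leq2(p-2)$ (Proposition \ref{not-free}). Another consequence is that the isotropy spectral sequence of the Davis complex with coefficients in $\F_p$ degenerates at $E^2$, for every $W$ and every prime $p$ (Corollary \ref{degenerate}).

Our result at the prime $2$ is less complete than at odd primes. The modules $\Cusp(P)$ are quotients of the homology of finite Coxeter groups, which we do not tabulate, and we do not determine $H_*(W,\Z_{(2)})$; see Remark \ref{rem-two}.

The proof of Theorem \ref{main-thm} has two parts. One part realizes, by an equivariant chain map, the portion of the homology of an irreducible finite parabolic subgroup which does not come from smaller parabolic subgroups. This uses the classification. The other part is uniform: we intersect chains of $\Sigma$ with the fixed sets $\Sigma^P$, apply these chain maps, and show that the result is triangular with respect to the rank of $P$. Background is collected in \S\ref{sec-prelim}, and the maps are set up in \S\ref{sec-equiv}. Theorem \ref{main-thm} is proved in \S\ref{sec-proof}, and Theorem \ref{vanish-thm} in \S\ref{sec-vanishing}.

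\begin{notation}
From now on $p$ is any prime. We put $\Lambda=\Zp$ if $p$ is odd and $\Lambda=\F_2$ if $p=2$. Chain complexes and tensor products are over $\Lambda$, and a bar denotes reduction modulo $p$. For a group $K$, we write $X_K$ for co-invariants, $X\otimes_KY=(X\otimes Y)_K$, and $K_v$ for the stabilizer of a vector $v$. For a real vector space $U$ of dimension $n$, let $o(U)=H_n(U,U\setminus0;\Lambda)$, regarded as a complex concentrated in degree $n$. Thus, if $K$ acts on $U$, then $H_k(K,o(U))$ is the $(k-n)$-th homology of $K$ with coefficients twisted by the determinant. The isomorphisms $o(U\oplus U')\cong o(U)\otimes o(U')$ respect the Koszul sign rule.
\end{notation}

\section{Preliminaries}\label{sec-prelim}
\subsection{Coxeter groups}
The standard facts in this subsection can be found in \cite{davis,humphreys}. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $V$ be its geometric representation, with simple roots $\alpha_s$ $(s\in S)$. A subset $T\subseteq S$ is \emph{spherical} if $W_T=\langle T\rangle$ is finite. A \emph{parabolic subgroup} is any conjugate of some $W_T$.

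For a finite parabolic subgroup $P$, let $V_P\subseteq V$ be the span of its roots, and put $\rank P=\dim V_P$ and $o_P=o(V_P)$. The space $V_P$ is Euclidean, and $P$ acts faithfully on it as a reflection group with no nonzero fixed vector. The parabolic subgroups of $W$ properly contained in $P$ are exactly the stabilizers $P_v$ with $0\neq v\in V_P$. The irreducible components $P_1,\dots,P_r$ of $P$ are parabolic, and $V_P$ is the orthogonal sum of the $V_{P_i}$. If $P\leq G$ are finite parabolic subgroups, then $V_G=V_P\oplus V_G^P$, so that
\[
o_G=o_P\otimes o_{G/P},\qquad\text{where } o_{G/P}=o(V_G^P).
\]

For an irreducible finite parabolic subgroup $P$ of type $\Gamma$, let $\widehat P$ be the image of $N(P)=N_W(P)$ in the orthogonal group of $V_P$. It permutes the simple systems of $P$, and hence $P\leq\widehat P\leq P\rtimes\Aut\Gamma$.

\begin{lem}\label{hat}
If $\widehat P\neq P$, then either $\Gamma=D_n$, or $\widehat P=P\times\{\pm1\}$ and $\Gamma$ is $A_n$ $(n\geq2)$, $E_6$, or $I_2(m)$ with $m$ odd.
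\end{lem}
\begin{proof}
For $A_n$ $(n\geq2)$, $E_6$ and $I_2(m)$ with $m$ odd, one has $P\rtimes\Aut\Gamma=P\times\{\pm1\}$. It remains to exclude $F_4$ and $I_2(m)$ with $m$ even. Let $w_T$ denote the longest element of $W_T$. By Deodhar \cite[Proposition 5.5]{deodhar} (see also \cite{brink-howlett}), an element of $W$ which permutes the simple roots of a spherical set $J$ can be written as $\nu_n\cdots\nu_1$ with $\nu_i=w_{T_i}w_{J_i}$. Here $J_1=J$, the set $T_i$ is spherical and is obtained by adding one generator to $J_i$, and $\nu_i$ sends the simple roots of $J_i$ to those of $J_{i+1}$. If $J_i$ has one of the two types in question, then $T_i$ is the disjoint union of $J_i$ and a vertex, or has type $B_3$. Both $w_{J_i}$ and $w_{T_i}$ therefore act as $-1$ on the roots of $J_i$, and $\nu_i$ fixes these roots. Hence $\widehat P=P$.
\end{proof}

\subsection{Known results on homology}
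The groups $H_k(W,\Z)$ are finite for $k>0$ \cite[\S2.2]{akita}. Apart from the results quoted in the introduction, De Concini and Salvetti \cite{dcs} constructed a free resolution for every Coxeter group, and Pride and St\"ohr \cite{pride-stohr} treated the groups with no spherical subset of size three. Akita and Liu \cite{akita-liu} obtained vanishing ranges for alternating subgroups and for sign coefficients. The isotropy spectral sequence of the Davis complex, on which our proof is built, is the tool used by Boyd \cite{boyd}.

We need two classical results on finite groups. The first goes back to Nakaoka \cite{nakaoka} and to Dyer and Lashof. It is the computation of the homology of extended powers in \cite[Chapter I, Theorem 4.1]{clm}, applied to $S^1$ and to $\R P^\infty_+$; see also \cite[\S3]{gss}. Products are induced by the block inclusions, $Q^s$ denotes a Dyer--Lashof operation, and $\beta$ is the Bockstein.

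\begin{thm}\label{dl}
\textup{(1)} For odd $p$, the algebra $\bigoplus_{n\geq0}H_*(\symm_n,\bar o(\R^n))$ is free graded commutative. Its generators are the class $\iota$ of degree $1$ with $n=1$, and the classes
\[
x_I=Q^{s_1}\beta^{\epsilon_2}Q^{s_2}\cdots\beta^{\epsilon_a}Q^{s_a}\iota
\quad\text{and}\quad\beta x_I\qquad(a\geq1,\ I\in\cI_a)
\]
with $n=p^a$, of degrees $d(I)+2$ and $d(I)+1$.

\textup{(2)} Let $b_j$ generate $H_j(\Z/2,\F_2)$. The algebra $\cB=\bigoplus_{n\geq0}H_*(\Z/2\wr\symm_n,\F_2)$ is polynomial on the $b_j$ $(j\geq0)$ and the $Q^Ib_j$, where $I$ is a nonempty admissible sequence of excess greater than $j$. The image $\cA$ of $\bigoplus_nH_*(\symm_n,\F_2)$ is the subalgebra on the generators with $j=0$.
\end{thm}

Say that a finite group $K$ is \emph{detected} at $p$ if a class in $H^*(K,\F_p)$ which vanishes on all elementary abelian $p$-subgroups is zero. Equivalently, $H_*(K,\F_p)$ is spanned by the images of the homology of these subgroups.

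\begin{thm}[Quillen {\cite[\S3]{quillen}}]\label{detect}
If a Sylow $p$-subgroup of $K$ is a direct product of iterated wreath products $\Z/p\wr\dots\wr\Z/p$, then $K$ is detected at $p$.
\end{thm}

In particular, $\symm_n$ and $W(B_n)$ are detected at $2$, so their mod $2$ cohomology rings contain no nonzero nilpotent element.

\section{Davis complexes and their equivariant homology}\label{sec-equiv}
\subsection{Davis complexes}\label{sec-davis}
The Davis complex $\Sigma$ is a contractible cell complex on which $W$ acts \cite[Chapters 7 and 8]{davis}. It has one cell $\sigma$ for each coset $wW_T$ with $T$ spherical, and the stabilizer of this cell is $G=wW_Tw^{-1}$. The cell is identified with the convex polytope $w\cdot\operatorname{conv}(W_Tx_T)\subset V_G$, where $x_T\in V_{W_T}$ satisfies $\langle x_T,\alpha_t\rangle=1$ for all $t\in T$. A face of $\sigma$ with stabilizer $G'\leq G$ is the translate of its own polytope in $V_{G'}$ by a vector orthogonal to $V_{G'}$. The summand of the cellular chain complex $C_*(\Sigma)$ corresponding to $\sigma$ is $o_G$.

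Let $P$ be a finite parabolic subgroup. If $P$ stabilizes $\sigma$, then $\sigma^P=\sigma\cap V_G^P$ is a convex polytope of dimension $\rank G-\rank P$. Its faces are the sets $\tau^P$, where $\tau$ is a face of $\sigma$ stabilized by $P$. These polytopes are the cells of $\Sigma^P$, and the summand of $C_*(\Sigma^P)$ corresponding to $\sigma^P$ is $o_{G/P}$. Define
\[
\theta_P\colon C_*(\Sigma)\longrightarrow o_P\otimes C_*(\Sigma^P)
\]
on the summand of $\sigma$ to be the isomorphism $o_G=o_P\otimes o_{G/P}$ if $P\leq G$, and zero otherwise.

\begin{lem}\label{theta}
The map $\theta_P$ is a chain map, and $w\theta_P=\theta_{wPw^{-1}}w$ for all $w\in W$.
\end{lem}
\begin{proof}
If $P$ does not stabilize $\sigma$, then it stabilizes no face of $\sigma$. If $P$ stabilizes a facet $\tau$ of $\sigma$, then the outward normal of $\tau$ lies in $V_G^P$ and is the outward normal of $\tau^P$ in $\sigma^P$. Moving this normal past $V_P$ produces the sign $(-1)^{\rank P}$, which is the sign in the differential of $o_P\otimes C_*(\Sigma^P)$. Equivariance follows from the definition.
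\end{proof}

\subsection{Cuspidal homology and equivariant chain maps}\label{sec-models}
The \emph{cuspidal homology} of a finite parabolic subgroup $P$ is the graded $N(P)$-module
\begin{equation}\label{cusp}
\Cusp(P)=\operatorname{coker}\Bigl(\bigoplus_{P'<P}H_*(P',\bar o_P)\longrightarrow H_*(P,\bar o_P)\Bigr),
\end{equation}
where $P'$ runs over the proper parabolic subgroups of $P$. If $P$ has components $P_1,\dots,P_r$, the K\"unneth theorem gives an equivariant isomorphism $\Cusp(P)\cong\bigotimes_i\Cusp(P_i)$.

\begin{defn}\label{model}
Let $P$ be an irreducible finite parabolic subgroup, and $E_P$ a free resolution of $\Lambda$ over $\Lambda\widehat P$. Let $L_P$ be a complex of $\widehat P/P$-modules, free of finite rank over $\Lambda$ in each degree, such that $\bar L_P$ has zero differential. A \emph{model} for $P$ with values in $L_P$ is a $\widehat P$-equivariant chain map $\phi_P\colon E_P\otimes o_P\to L_P$ with the following properties.
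\begin{enumerate}
\item[(M1)] The map $H_*(P,\bar o_P)\to\bar L_P$ given by $\bar\phi_P$ induces an isomorphism $\Cusp(P)\cong\bar L_P$.
\item[(M2)] For each nonzero $v\in V_P$, the map $\bar\phi_P$ is $\widehat P_v$-equivariantly null-homotopic.
\end{enumerate}
\end{defn}

Suppose that a model has been chosen for a representative $P$ of a conjugacy class. We transport it to $wPw^{-1}$ by taking $L_{wPw^{-1}}$ to be the summand $w\otimes L_P$ of the induced complex $\Lambda W\otimes_{\Lambda N(P)}L_P$, doing the same for $E_P$, and putting $\phi_{wPw^{-1}}=w\phi_Pw^{-1}$.

Now let $P=P_1\times\dots\times P_r$ be a product of irreducible finite parabolic subgroups which have been given models in this way, with the $V_{P_i}$ pairwise orthogonal. We do not require $P$ itself to be parabolic. Put
\[
L_P=\bigotimes_iL_{P_i},\quad E_P=\bigotimes_iE_{P_i},\quad o_P=\bigotimes_io_{P_i},\quad\phi_P=\bigotimes_i\phi_{P_i}.
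\]
The group $N(P)$ permutes the $P_i$ and acts on these complexes, and $\phi_P\colon E_P\otimes o_P\to L_P$ is equivariant. The complex $E_P$ is a resolution of $\Lambda$, free over $\Lambda P$. Fix a free resolution $F$ of $\Lambda$ over $\Lambda W$. There is an augmentation-preserving $N(P)$-chain map $F\to E_P$, and composing it with $\phi_P$ gives
\[
\psi_P\colon F\otimes o_P\longrightarrow L_P.
\]
We make this choice once in each conjugacy class and transport it, so that $w\psi_P=\psi_{wPw^{-1}}w$ for all $w\in W$. For $P=1$, the map $\psi_P$ is the augmentation.

\begin{lem}\label{psi}
Let $P$ and $P'$ be parabolic subgroups of a finite parabolic subgroup $G$.
\begin{enumerate}
\item The map $\bar\psi_P$ induces an $N(P)$-equivariant isomorphism $\Cusp(P)\cong\bar L_P$.
\item If $P\not\leq P'$, then $\bar\psi_P$ is $N_{P'}(P)$-equivariantly null-homotopic.
\end{enumerate}
\end{lem}
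\begin{proof}
The map $F\to E_P$ is a homotopy equivalence over $\Lambda P$, so (1) follows from (M1) and the K\"unneth theorem.

For (2) we adapt the argument which shows that Steenrod's external powers are well defined \cite[Chapter VII]{steenrod}. Write $P'=G_v$ with $v\in V_G$, and let $v_i$ be the orthogonal projection of $v$ to $V_{P_i}$. Some $v_i$ is nonzero, because $P\not\leq P'$. The group $K=N_{P'}(P)$ permutes the pairs $(P_i,v_i)$, so the stabilizer of $P_i$ in $K$ acts on $V_{P_i}$ through $(\widehat P_i)_{v_i}$.

Let $\mathbb I$ be the mod $p$ cellular chain complex of $[0,1]$. For each $i$ take a chain homotopy
\[
\eta_i\colon\mathbb I\otimes\bar E_{P_i}\otimes\bar o_{P_i}\longrightarrow\bar L_{P_i}
\]
starting at $\bar\phi_{P_i}$, which ends at $0$ if $v_i\neq0$ and is constant if $v_i=0$. By (M2), we can choose $\eta_i$ equivariantly for the stabilizer of $P_i$ in $K$. We do so for one $i$ in each $K$-orbit and transport the choice along the orbit. Then
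\[
\eta=\bigotimes_i\eta_i\colon\mathbb I^{\otimes r}\otimes\bar E_P\otimes\bar o_P\longrightarrow\bar L_P
\]
is $K$-equivariant, where $K$ permutes the factors of $\mathbb I^{\otimes r}$. The vertices $(0,\dots,0)$ and $(1,\dots,1)$ give two augmentation-preserving $K$-chain maps $\bar F\to\bar E_P\to\mathbb I^{\otimes r}\otimes\bar E_P$. They are $K$-homotopic, since $\bar F$ is free over $\F_pK$ and the target is a resolution of $\F_p$. After composition with $\eta$, the first gives $\bar\psi_P$ and the second gives $0$.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-proof}
The theorem is a consequence of the next two claims.

\begin{claim}\label{claim1}
Let $P$ be an irreducible finite parabolic subgroup of type $\Gamma$. If $p$ is odd, then $P$ has a model with values in $L(\Gamma)$, on which $\widehat P$ acts trivially. If $p=2$, then $P$ has a model with values in $\Cusp(P)$.
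\end{claim}

\begin{claim}\label{claim2}
Given models as in Claim \ref{claim1}, there is a quasi-isomorphism
\[
\Phi\colon F\otimes_WC_*(\Sigma)\longrightarrow\cC(W):=\bigoplus_{(P)}L_P\otimes_{N(P)}C_*(\Sigma^P).
\]
\end{claim}

Indeed, the source of $\Phi$ computes $H_*(W,\Lambda)$ because $\Sigma$ is contractible \cite[VII.7]{brown}, and for these models the complexes $L_P$ of \S\ref{sec-models} are those of the theorem. We begin with Claim \ref{claim2}. The idea of splitting off the part not induced from smaller subgroups is familiar from Dold's decomposition for symmetric groups \cite{dold} and, rationally, from L\"uck's equivariant Chern character \cite{luck}. Here the orders of the groups involved are not invertible, and Lemma \ref{psi} takes the place of averaging.

\subsection{Proof of Claim \ref{claim2}}
Consider the chain map
\[
\sum_P(\psi_P\otimes1)(1\otimes\theta_P)\colon F\otimes C_*(\Sigma)\longrightarrow\bigoplus_PL_P\otimes C_*(\Sigma^P),
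\]
where $P$ runs over all finite parabolic subgroups. The sum is finite on each cell, and it is $W$-equivariant by Lemma \ref{theta}. Let $\Phi$ be the induced map on co-invariants.

For finite parabolic subgroups $P\leq G$, put
\[
R(G,P)=(L_P\otimes o_{G/P})_{N_G(P)},\qquad
R(G)=\Bigl(\bigoplus_{P\leq G}L_P\otimes o_{G/P}\Bigr)_G.
\]
Thus $R(G)$ is the sum of the $R(G,P)$ over the $G$-conjugacy classes of parabolic subgroups $P\leq G$. The cells $W_T$ represent the $W$-orbits of cells of $\Sigma$, so as a graded module
\begin{equation}\label{graded}
\cC(W)=\bigoplus_{T\text{ spherical}}R(W_T).
\end{equation}
Each $R(G,P)$ is free over $\Lambda$. For odd $p$, this is because $N_G(P)$ permutes a basis of $L_P\otimes o_{G/P}$ up to sign and $2$ is invertible.

Filter the source and the target of $\Phi$ by the dimension of the cells of $\Sigma$, that is, by $|T|$. The associated graded map is the direct sum, over the groups $G=W_T$, of the maps
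\[
\Phi_G\colon F\otimes_Go_G\longrightarrow R(G)
\]
induced by $\sum_{P\leq G}\psi_P\otimes1_{o_{G/P}}$. Note that $\bar R(G)$ has zero differential.

\begin{lem}\label{triangular}
Let $h_r\subseteq H_*(G,\bar o_G)$ be the sum of the images of $H_*(P,\bar o_G)$, and let $\bar R_r\subseteq\bar R(G)$ be the sum of the $\bar R(G,P)$, both over the parabolic subgroups $P\leq G$ of rank at most $r$. Then $\bar\Phi_G$ induces an isomorphism $h_r\cong\bar R_r$ for every $r$. In particular, $H_*(G,\bar o_G)\cong\bar R(G)$.
\end{lem}
\begin{proof}
Let $P'\leq G$ be parabolic of rank $r$. The composite $H_*(P',\bar o_G)\to H_*(G,\bar o_G)\to\bar R(G)$ is obtained from the $P'$-equivariant chain map
\[
\bar F\otimes\bar o_G\longrightarrow\bigoplus_{P\leq G}\bar L_P\otimes\bar o_{G/P}
\]
by passing to co-invariants. It is therefore a sum of one term for each $P'$-conjugacy class of subgroups $P$. If $P\not\leq P'$, we translate the null-homotopy of Lemma \ref{psi}(2) to all $P'$-conjugates of $P$. This gives a $P'$-equivariant null-homotopy of the corresponding component, so its term is zero. The terms with $P<P'$ take values in $\bar R_{r-1}$. The term with $P=P'$ is the natural projection
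\[
H_*(P',\bar o_{P'})\otimes\bar o_{G/P'}\longrightarrow
\bigl(\Cusp(P')\otimes\bar o_{G/P'}\bigr)_{N_G(P')}\cong\bar R(G,P')
\]
by Lemma \ref{psi}(1). In particular, $\bar\Phi_G$ maps $h_r$ into $\bar R_r$.

On the other hand, $G$ acts trivially on $H_*(G,\bar o_G)$, so the inclusions induce a surjection
\[
\bigoplus_{(P'),\ \rank P'=r}\bigl(\Cusp(P')\otimes\bar o_{G/P'}\bigr)_{N_G(P')}\longrightarrow h_r/h_{r-1},
\]
the sum being over $G$-conjugacy classes. We have just seen that its composite with $h_r/h_{r-1}\to\bar R_r/\bar R_{r-1}$ is an isomorphism. Hence both maps are isomorphisms, and the lemma follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
The mapping cone of $\Phi_G$ is a complex of free $\Lambda$-modules whose homology is finitely generated in each degree. It is acyclic modulo $p$ by Lemma \ref{triangular}, and so it is acyclic by the universal coefficient theorem and Nakayama's lemma. Since the filtration is finite, $\Phi$ is a quasi-isomorphism.
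\end{proof}

\subsection{Proof of Claim \ref{claim1} for odd primes}
If $P$ has a proper parabolic subgroup of index prime to $p$, then $\Cusp(P)=0$ by the transfer, and the zero map is a model. This covers all the cases with $L(\Gamma)=0$, as follows. If $p\nmid|P|$, use the trivial subgroup. For $B_n$ and $D_n$, use $A_{n-1}$. For $A_{n-1}$ with $n$ not a power of $p$, use a subgroup $\symm_i\times\symm_{n-i}$ with $0<i<n$ and $p\nmid\binom ni$. For the exceptional types, see the Appendix.

In the other cases the following lemma allows us to ignore $\widehat P$ and (M2).

\begin{lem}\label{reduce}
Suppose $L(\Gamma)\neq0$, and let $E$ be a free resolution of $\Lambda$ over $\Lambda P$. If there is a chain map $E\otimes_Po_P\to L(\Gamma)$ satisfying \textup{(M1)}, then Claim \ref{claim1} holds for $P$.
\end{lem}
\begin{proof}
The rank of $P$ is even, and $\widehat P$ is $P$ or $P\times\{\pm1\}$ by Lemma \ref{hat}. So $\widehat P$ acts on $o_P$ through its projection to $P$. Let it act on $E$ through the same projection. Composition with an augmentation-preserving $\widehat P$-chain map $E_P\to E$ gives an equivariant map $\phi_P$ satisfying (M1).

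Let $0\neq v\in V_P$. The target of $\bar\phi_P$ has trivial action and zero differential. Hence (M2) holds as soon as the induced map $H_*(\widehat P_v,\bar o_P)\to\bar L(\Gamma)$ is zero. This map vanishes on the image of $H_*(P_v,\bar o_P)$ by (M1), and that image is everything because $[\widehat P_v:P_v]\leq2$.
\end{proof}

We shall use the following observation several times.
\begin{equation}\label{commute}
\parbox{0.82\textwidth}{If a subgroup $K\leq P$ is centralized by an element of $P$ of determinant $-1$, then $H_*(K,\bar o_P)\to H_*(P,\bar o_P)$ is zero.}
\end{equation}
Indeed, that element acts as $-1$ on the source and trivially on the target.

Let $\Gamma=I_2(m)$ with $p\mid m$. A reflection acts on $H_{2i-1}(\Z/m,\Zp)\cong\Zp/m$ by $(-1)^i$, and on $o_P$ by $-1$. Therefore $H_*(P,o_P)$ is $\Zp/m$ in degrees $3,7,11,\dots$ and zero elsewhere. It follows that $E\otimes_Po_P$ is homotopy equivalent to $L(I_2(m))$. The proper parabolic subgroups have trivial Sylow $p$-subgroups, so $\Cusp(P)=H_*(P,\bar o_P)$ by \eqref{commute}. Thus the equivalence satisfies (M1).

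\begin{lem}\label{type-a}
Claim \ref{claim1} holds for $\Gamma=A_{p^a-1}$.
\end{lem}
\begin{proof}
Put $X=E\otimes_Po_P$, and note that $o(\R^{p^a})$ is $o_P$ shifted by one degree. Under this shift, the sum $\operatorname{Dec}\subseteq H_*(\bar X)$ of the images from proper parabolic subgroups is the space of decomposable elements in Theorem \ref{dl}(1). It is stable under $\beta$ by naturality. The classes $x_I$ and $\beta x_I$ $(I\in\cI_a)$, now of degrees $d(I)+1$ and $d(I)$, form a basis of a complement.

Let $\lambda_I$ be the linear form on $H_*(\bar X)$ which takes the value $1$ on $\beta x_I$ and vanishes on $\operatorname{Dec}$ and on the other basis elements. Lift a cocycle representing $\lambda_I$ to a cochain $f\colon X_{d(I)}\to\Zp$, and write $f\partial=pg$. Then $g\partial=0$, so $(g,f)$ is a chain map $X\to M(p,d(I))$. On mod $p$ homology it is given by the forms $\lambda_I\beta$ and $\lambda_I$, up to sign. The form $\lambda_I\beta$ takes the value $1$ on $x_I$ and vanishes on $\operatorname{Dec}$ and on the other basis elements. Only finitely many $I$ contribute to each degree, so these maps combine to a chain map $X\to L(\Gamma)$ satisfying (M1).
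\end{proof}

\begin{lem}\label{exceptional}
Claim \ref{claim1} holds in the six cases \eqref{six}, and in these cases $\Cusp(P)=H_*(P,\bar o_P)$.
\end{lem}
\begin{proof}
In each case $L(\Gamma)$ is built from $r$ copies of $L(\Delta)$, where $\Delta$ is $A_2$, $A_4$ or $I_2(5)$. The proof has three steps.

\emph{Step 1: a reflection subgroup.}
Take a parabolic subgroup $U_1\leq P$ of type $\Delta$. The roots orthogonal to $V_{U_1}$ form a system of type $\Delta$ if $r=2$, of type $A_2\times A_2$ if $r=3$, and of type $E_6$ if $r=4$ (see \cite{howlett-norm}). We thus obtain a subgroup $U=U_1\times\dots\times U_r$ of $P$, with each $U_i$ parabolic of type $\Delta$ and $V_P$ the orthogonal sum of the $V_{U_i}$. Let $N=N_P(U)$.

For $F_4$ the two factors are not conjugate, so $N$ preserves each of them. In the other cases $N$ induces the full symmetric group on the factors. To see this, note that all parabolic subgroups of type $\Delta$ are conjugate in $P$. For $r\leq3$ any one factor determines $U$, so $N$ is transitive on the factors. In $E_6$ the longest element interchanges the two subgraphs $A_2$ at the ends of the graph, which gives a transposition. For $r=4$, apply the case of $E_6$ to the roots orthogonal to each factor in turn. In all six cases we conclude that $(L_U)_N=L(\Gamma)$.

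Apply \S\ref{sec-models} in the Coxeter group $P$, using the models already constructed for $\Delta$. Summing the maps $\psi_{U'}$ over all conjugates $U'$ of $U$ gives a chain map
\[
\phi\colon E\otimes_Po_P\longrightarrow\Bigl(\bigoplus_{U'}L_{U'}\Bigr)_P=L(\Gamma).
\]
The proper parabolic subgroups of $U_i$ have order prime to $p$. Hence $\Cusp(U_i)=H_*(U_i,\bar o_{U_i})$ by \eqref{commute}, and $\bar\psi_U$ identifies $H_*(U,\bar o_P)$ with $\bar L_U$.

\emph{Step 2: elementary abelian subgroups.}
Let $Z_i\cong\Z/p$ be a Sylow $p$-subgroup of $U_i$. It acts freely on $V_{U_i}\setminus0$. We show that every elementary abelian $p$-subgroup of $P$ is conjugate into $Z=Z_1\times\dots\times Z_r$. For $r=2$, the group $Z$ is a Sylow subgroup of $P$. The group $W(E_6)$ contains $SU_4(2)$ with index two \cite{atlas}. An elementary abelian $3$-subgroup of $SU_4(2)$ is diagonalizable over $\F_4$, with mutually orthogonal joint eigenspaces. It is therefore conjugate into the diagonal subgroup, which has order $27$ and so is conjugate to $Z$. For $r=4$, the subgroup $U_1\times W(E_6)$ contains a Sylow $3$-subgroup of $P$, and the assertion follows by projecting to the two factors.

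The Sylow $p$-subgroups of all parabolic subgroups of $P$ are products of copies of $\Z/p$ and $\Z/3\wr\Z/3$. (The latter occurs only for $p=3$ and components of type $E_6$, $E_7$, $E_8$.) So Theorem \ref{detect} applies to all of them. Applied to $P$, it shows that $H_*(Z,\bar o_P)\to H_*(P,\bar o_P)$ is onto. The inclusion of $U$ therefore induces a surjection
\begin{equation}\label{onto}
\bar L(\Gamma)=H_*(U,\bar o_P)_N\longrightarrow H_*(P,\bar o_P).
\end{equation}
An elementary abelian $p$-subgroup of a proper parabolic subgroup is conjugate to a subgroup of $Z$ which fixes a nonzero vector. Such a subgroup lies in $\prod_{j\neq i}Z_j$ for some $i$, and so commutes with a reflection of $U_i$. By Theorem \ref{detect} and \eqref{commute}, we obtain $\Cusp(P)=H_*(P,\bar o_P)$.

\emph{Step 3: $\bar\phi$ induces a left inverse of \eqref{onto}.}
Since $Z$ is a Sylow subgroup of $U$, it suffices to evaluate $\bar\phi$ on the image of $H_*(Z,\bar o_P)$. There it is a sum of one term for each $Z$-orbit of conjugates $U'$, and the term of $U'$ factors through the transfer from $Z$ to $N_Z(U')$. The transfer from $Z$ to a proper subgroup $Z'$ is zero in mod $p$ homology, because $H_*(Z',\F_p)\to H_*(Z,\F_p)$ is injective and the composite is multiplication by the index. So only the conjugates normalized by $Z$ contribute.

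Suppose that $Z$ normalizes $U'=U_1'\times\dots\times U_r'$, and let $z$ generate $Z_i$. The space $(1-z)V_P=V_{U_i}$ has dimension $\rank U_i$. If $z$ permuted $p$ factors of $U'$ cyclically, this dimension would be at least $(p-1)\rank U_i$. Hence $z$ normalizes each $U_j'$. As $|\Aut\Delta|=2$, it acts on $V_{U_j'}$ as an element of $U_j'$ of order $1$ or $p$, and so either trivially or without nonzero fixed vectors. Comparing dimensions gives $V_{U_i}=V_{U_j'}$ for some $j$, and then $U_i=U_j'$ because both are parabolic. Thus $U'=U$.

The only remaining term is the natural projection $H_*(U,\bar o_P)\to H_*(U,\bar o_P)_N$. This proves the assertion of Step 3. Consequently \eqref{onto} is an isomorphism, $\phi$ satisfies (M1), and Lemma \ref{reduce} applies.
\end{proof}

\subsection{Proof of Claim \ref{claim1} for $p=2$}
In this subsection coefficients are in $\F_2$ unless indicated, and we suppress the shift of degrees by $\rank P$. For a finite group $K$ of isometries of $V_P$, call a cohomology class of $K$ \emph{cuspidal} if it vanishes on $K_v$ for all $v\neq0$. Restriction preserves cuspidal classes. So does corestriction, by the double coset formula.

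Let $\pi_j\in H^j(P,\Cusp_j(P))$ be the class of the projection $H_j(P)\to\Cusp_j(P)$. It is cuspidal and invariant under $\Aut\Gamma$. To construct a model, it suffices to extend each $\pi_j$ to a cuspidal class in $H^j(\widehat P,\Cusp_j(P))$ and to choose representing cocycles.

There is nothing to do if $\widehat P=P$ or $\Cusp(P)=0$. The latter holds for $E_6$, for $I_2(m)$ with $m$ odd, and for $A_{n-1}$ with $n$ not a power of $2$, since these groups have proper parabolic subgroups of odd index. By Lemma \ref{hat}, two families remain. Put
\[
P^\sharp=P\times\{\pm1\}\ \text{ for }\Gamma=A_{n-1},\ n=2^a\geq4,\qquad
P^\sharp=W(B_n)\ \text{ for }\Gamma=D_n.
\]
The next lemma uses the usual tools for these groups, Dickson invariants and the Gysin sequence (compare \cite{adem-milgram,guerra}).

\begin{lem}\label{extend}
Every $P^\sharp$-invariant cuspidal class $x\in H^*(P)$ extends to a cuspidal class in $H^*(P^\sharp)$.
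\end{lem}
\begin{proof}
\emph{Type $A_{n-1}$.}
Let $Z=(\Z/2)^a\leq\symm_n$ act regularly. Up to conjugacy it is the only transitive elementary abelian $2$-subgroup, and intransitive subgroups fix a nonzero vector of $V_P$. By Theorem \ref{detect}, a cuspidal class of $P$ is determined by its restriction to $Z$.

The polynomial $x|_Z$ is $GL_a(\F_2)$-invariant and vanishes on every proper subgroup of $Z$. It is therefore the product of an invariant polynomial and of all the nonzero linear forms. As a representation of $Z$, the space $V_P$ is the sum of the nontrivial characters. So the product of the nonzero linear forms is the top Stiefel--Whitney class $w_{n-1}(V_P)|_Z$, and the classes $w_i(V_P)|_Z$ generate the ring of invariants by Dickson's theorem \cite[Chapter III]{adem-milgram}. Since $w_{n-1}(V_P)$ is cuspidal, we get
\[
x=w_{n-1}(V_P)\,f\bigl(w_1(V_P),\dots,w_{n-1}(V_P)\bigr)
\]
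for some polynomial $f$. The same expression defines a cuspidal class of $P^\sharp$.

\emph{Type $D_n$.}
For each $k\geq0$, let $\delta\colon W(B_k)=\Z/2\wr\symm_k\to\Z/2$ count the sign changes, and write $W(D_k)$ for its kernel. For $k=n$ we have the Gysin sequence
\[
H^{j-1}(P^\sharp)\xrightarrow{\ \delta\ }H^j(P^\sharp)\xrightarrow{\res}H^j(P)\xrightarrow{\cores}H^j(P^\sharp)\xrightarrow{\ \delta\ }H^{j+1}(P^\sharp).
\]
The class $z=\cores x$ satisfies $\delta z=0$. It also satisfies $\res z=2x=0$, so it is a multiple of $\delta$. Thus $z^2=0$, and $z=0$ by Theorem \ref{detect}. Hence $x=\res y$ for some $y\in H^*(P^\sharp)$. It remains to make $y$ cuspidal.

We use the algebras $\cA\subset\cB$ of Theorem \ref{dl}(2). Subscripts refer to the number of letters, and $\cA_+=\bigoplus_{k>0}\cA_k$. Cap product with $\delta$ is a derivation $D$ of $\cB$, with $Db_0=0$ and $Db_j=b_{j-1}$ for $j\geq1$. It kills every class $Q^su$ with $u\in\cB_k$. Indeed, such a class is the image of a class $e_i\otimes u\otimes u$ of $W(B_k)\wr\Z/2$, whose transfer to $W(B_k)\times W(B_k)$ is zero. On this wreath product $\delta$ is the corestriction of $\delta\otimes1$, so the projection formula gives $DQ^su=0$.

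Let $\cK=\ker D$. We claim that
\begin{equation}\label{meet}
\cK\cap\cB\cA_+=\cK\cA_+.
\end{equation}
Write $\cB=\cB'\otimes\cB''$, where $\cB'=\F_2[b_0,b_1,\dots]$ and $\cB''$ is generated by the $Q^Ib_j$. Then $\cK=\cK'\otimes\cB''$ with $\cK'=\cK\cap\cB'$. Let $\mathfrak a\subset\cB''$ be the ideal generated by the $Q^Ib_0$. The map $\cK/\cK\cA_+\to\cB/\cB\cA_+$ is
\[
(\cK'/b_0\cK')\otimes(\cB''/\mathfrak a)\longrightarrow(\cB'/b_0\cB')\otimes(\cB''/\mathfrak a).
\]
It is injective, because $D(b_0u)=b_0Du$ and $\cB'$ is a domain. This proves \eqref{meet}.

By the Gysin sequence in homology, $\cK_k$ is the image of $H_*(W(D_k))$. Regard $y$ as a linear form on $\cB_n$. Since $x$ vanishes on the subgroups $W(D_k)\times\symm_{n-k}$ with $k<n$, the form $y$ vanishes on $(\cK\cA_+)_n$. By \eqref{meet}, there is a form $y'$ which agrees with $y$ on $\cK_n$ and vanishes on $(\cB\cA_+)_n$. The first property says that $\res y'=x$. The second says that $y'$ is cuspidal, because the stabilizer in $W(B_n)$ of a nonzero vector is conjugate into some $W(B_k)\times\symm_{n-k}$ with $k<n$.
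\end{proof}

As a module over $P^\sharp/P=\langle t\rangle\cong\Z/2$, the space $\Cusp_j(P)$ is a direct sum of copies of $\F_2$ and of the group algebra. The component of $\pi_j$ in a trivial summand has a cuspidal extension to $P^\sharp$ by Lemma \ref{extend}. The component in a free summand has the form $(x,tx)$ with $x$ cuspidal, and the corestriction of $(x,0)$ is a cuspidal extension. So $\pi_j$ extends to a cuspidal class of $P^\sharp$.

Now $P^\sharp=P\rtimes\Aut\Gamma$ unless $\Gamma=D_4$. In that case $P^\sharp$ has index $3$, and the corestriction of our class is a cuspidal class of $P\rtimes\Aut\Gamma$ which restricts to $3\pi_j=\pi_j$. Restricting to $\widehat P$ completes the proof of Claim \ref{claim1}, and hence of Theorem \ref{main-thm}.

\begin{cor}\label{degenerate}
For every Coxeter group $W$ and every prime $p$, the isotropy spectral sequence of the Davis complex,
\[
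E^1_{i,j}=\bigoplus_{\substack{T\text{ spherical}\\|T|=i}}H_j(W_T,\F_p\otimes\operatorname{sgn})\Rightarrow H_{i+j}(W,\F_p),
\]
degenerates at $E^2$.
\end{cor}
\begin{proof}
This is the spectral sequence of our filtration of $\bar F\otimes_W\bar C_*(\Sigma)$. By Lemma \ref{triangular}, it is isomorphic from $E^1$ on to that of $\bar\cC(W)$. Since the $\bar L_P$ have zero differential, the differential of $\bar\cC(W)$ lowers $|T|$ in \eqref{graded} by exactly one.
\end{proof}

\begin{rem}\label{rem-two}
The mod $2$ decomposition does not lift to a splitting of complexes over $\Z_{(2)}$. For $W=\Z/2$, the summand of $P=1$ is $H_0\oplus H_1$ and the summand of $P=W$ is $\bigoplus_{k\geq2}H_k$, whereas the Bockstein $H_2\to H_1$ is nonzero.
\end{rem}

\section{Vanishing ranges and low degrees}\label{sec-vanishing}
In this section $p$ is odd.

\subsection{The cells which contribute}
If $G$ has irreducible components $G_j$, then
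\begin{equation}\label{product}
R(G,P)\cong\bigotimes_jR(G_j,P\cap G_j).
\end{equation}
Together with the next lemma, this shows that most summands of \eqref{graded} are zero.

\begin{lem}\label{cells}
Let $G$ be irreducible and let $P<G$ be a proper parabolic subgroup with $R(G,P)\neq0$. Then $G$ has type $A_{n-1}$ or $D_n$, and $P$ has type $A_{q_1-1}\times\dots\times A_{q_r-1}$, where $r\geq1$, each $q_i>1$ is a power of $p$, and $n-\sum q_i\in\{0,1\}$. In particular, $\rank G-\rank P\leq r+1\leq2r$.
\end{lem}
\begin{proof}
By Lemma \ref{triangular}, the projection $H_*(G,\bar o_G)\to\Cusp(G)$ has a nonzero kernel. This excludes $I_2(m)$ with $p\mid m$ and the six cases \eqref{six}. In all other cases outside the types $A$ and $D$, a Sylow $p$-subgroup of $G$ commutes with an element of determinant $-1$, so that $H_*(G,\bar o_G)=0$ by \eqref{commute}. This is clear if $p\nmid|G|$. For $B_n$, change the signs along one orbit of a Sylow subgroup of $\symm_n$. For $H_3$ and $E_7$, take $-1$. For $E_6$ with $p=5$ and $E_8$ with $p=7$, use a parabolic subgroup of type $A_{p-1}\times A_1$.

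So $G$ has type $A_{n-1}$ or $D_n$. Since $L_P\neq0$, the group $P$ has no component of type $A_1$, $A_3$ or $D_k$. After a signed permutation of the coordinates, it is therefore $\symm_{q_1}\times\dots\times\symm_{q_r}$, with each $q_i>1$ a power of $p$. If $n-\sum q_i\geq2$, the transposition of two unused coordinates acts trivially on $L_P$ and by $-1$ on $o_{G/P}$, which forces $R(G,P)=0$.
\end{proof}

\subsection{$p$-free Coxeter groups}
In this subsection we assume that
\begin{equation}\label{star}
\text{no finite label $m(s,t)\geq4$ of $W$ is divisible by $p$.}
\end{equation}
For $p\geq5$ this is $p$-freeness, and for $p=3$ it is weaker. Under this assumption every nonzero $L_P$ is built from the complexes $L(A_{p^a-1})$ by tensor products and symmetric powers. Give the summand $M(p,d(I))$ the \emph{level} $s_1+\dots+s_a$, and let levels add under products. The differentials and the actions of the normalizers preserve levels, so there is a splitting of complexes
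\[
\cC(W)=\bigoplus_{\ell\geq0}\cC^{(\ell)}(W).
\]

\begin{pro}\label{bands}
Assume \eqref{star}. If $k\geq1$ and $H_k(W,\Zp)\neq0$, then
\[
(2p-3)\ell\leq k\leq2p\ell-1\quad\text{for some }\ell\geq1.
\]
\end{pro}
\begin{proof}
Level $0$ occurs only for $P=1$. By Lemma \ref{cells} and \eqref{product}, $\cC^{(0)}(W)$ is $\Zp$ in degree $0$.

Let $\ell\geq1$. The generators of $M(p,d(I))$ have degrees $2(p-1)\sum s_j-b$ with $0\leq b\leq a\leq\sum s_j$. Hence the part of $L_P$ of level $\ell$ lies in degrees from $(2p-3)\ell$ to $(2p-2)\ell$. It is zero if $P$ has more than $\ell$ components. By Lemma \ref{cells} and \eqref{product}, the factor $o_{G/P}$ in a nonzero summand raises the degree by at most $2\ell$. So $\cC^{(\ell)}(W)$ is concentrated in degrees from $(2p-3)\ell$ to $2p\ell$. Its homology in degree $2p\ell$ is a submodule of a free module and a summand of the finite group $H_{2p\ell}(W,\Zp)$, and hence is zero.
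\end{proof}

The part of level one has a simple description. Define a simplicial complex $Y_p(W)$ whose vertices are the subsets of $S$ of type $A_{p-1}$. A subset of type $A_p$ or $D_p$ (where $D_3=A_3$) contains exactly two vertices, which we join by an edge. A subset of type $D_{p+1}$ contains exactly three vertices, pairwise joined, and we fill in the triangle. For $p=3$, compare Boyd's diagram $\mathcal D_{\mathbf A_2}$ \cite{boyd}.

\begin{pro}\label{first-band}
Assume \eqref{star}. Then
\[
H_k(W,\Zp)\cong H_{k-2p+3}(Y_p(W),\Z/p)\qquad(1\leq k\leq4p-7).
\]
\end{pro}
\begin{proof}
The levels $\ell\geq2$ are zero below degree $4p-6$, and
\[
\cC^{(1)}(W)=M(p,2p-3)\otimes\cD,\qquad
\cD=\bigoplus_{(P)\text{ of type }A_{p-1}}C_*(\Sigma^P)_{N(P)}.
\]
It suffices to identify $\cD$ with the simplicial chain complex of $Y_p(W)$. As in \eqref{graded}, write $\cD=\bigoplus_T\cD_T$. By Lemma \ref{cells} and \eqref{product}, $\cD_T=0$ unless $T$ has type $A_{p-1}$, $A_p$, $D_p$ or $D_{p+1}$. In these cases $\cD_T$ lies in degree $0$, $1$, $1$, $2$ respectively, and in the first case it is $\Zp$.

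For such $T$, the group $G=W_T$ has a single conjugacy class of parabolic subgroups $P$ of type $A_{p-1}$, and $N_G(P)/P$ has order prime to $p$ because $p^2\nmid|G|$. The subcomplex $\bigoplus_{T'\subseteq T}\cD_{T'}$ consists of the co-invariants of this group in the chains of the convex polytope $\sigma^P$, where $\sigma$ is the cell $W_T$. So it has the homology of a point. If $T$ gives an edge, it follows that the differential maps $\cD_T$ isomorphically onto the span of the difference of its two vertices. If $T$ gives a triangle, it maps $\cD_T$ isomorphically onto the $1$-cycles of the boundary of that triangle. A suitable choice of generators now gives the required identification.
\end{proof}

\subsection{Coxeter groups which are not $p$-free}
For $r\geq1$, let $\mathscr J_r$ be the set of subsets $J\subseteq S$ of type $I_2(m_1)\times\dots\times I_2(m_r)$ with all $m_i$ finite and divisible by $p$. Put $m_J=\gcd(m_1,\dots,m_r)$, and define integers $n(r,k)$ by
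\[
\sum_kn(r,k)\,t^k=\frac{t^{3r}(1+t)^{r-1}}{(1-t^4)^r}.
\]

\begin{pro}\label{not-free}
Let $p\geq5$. For every Coxeter group $W$ and $1\leq k\leq2(p-2)$,
\[
H_k(W,\Zp)\cong\bigoplus_{r\geq1}\ \bigoplus_{J\in\mathscr J_r}(\Zp/m_J)^{\oplus n(r,k)}.
\]
\end{pro}
\begin{proof}
If $\Gamma$ is not dihedral, then $L(\Gamma)$ is zero below degree $2p-3$. For $H_4$ and $p=5$, this holds because the generator of degree $3$ of $L(I_2(5))$ has square zero in $\Sym^2$. So we need only consider subgroups $P$ all of whose components have type $I_2(m)$ with $p\mid m$. For these, Lemma \ref{cells} and \eqref{product} give $R(G,P)=0$ unless $G=P$. Their total contribution to $\cC(W)$ is therefore
\[
\Zp\oplus\bigoplus_{r\geq1}\bigoplus_{J\in\mathscr J_r}L_{W_J}.
\]
The formula now follows from the homotopy equivalence
\[
M(m,d)\otimes M(m',d')\simeq M(g,d+d')\oplus M(g,d+d'+1),\qquad g=\gcd(m,m').\qedhere
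\]
\end{proof}

\subsection{Proof of Theorem \ref{vanish-thm}}
The degrees listed in (1) are the positive integers outside all the intervals $[(2p-3)\ell,\,2p\ell-1]$ with $\ell\geq1$. So the vanishing in (1) is Proposition \ref{bands}.

For the converse we use two affine groups, which satisfy \eqref{star} for every odd $p$. The graph $\widetilde A_p$ is a cycle on $p+1$ vertices, and its complex $Y_p$ is a circle. The graph $\widetilde D_{p+1}$ is a path on $p-2$ vertices with two leaves attached at each end. The path together with one, two or three leaves gives a vertex, an edge or a triangle of $Y_p$, so $Y_p$ is the boundary of a tetrahedron. By Proposition \ref{first-band}, the group
\[
W_0=W(\widetilde A_p)\times W(\widetilde D_{p+1})
\]
has nonzero $p$-local homology in degrees $2p-3$, $2p-2$ and $2p-1$. The tensor product and the torsion product of two nonzero finite abelian $p$-groups are both nonzero. By the K\"unneth theorem and induction, the direct power $W_0^\ell$ thus has nonzero $p$-local homology in every degree from $(2p-3)\ell$ to $2p\ell-1$. This proves (1).

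For (2), first let $p=3$. The groups $W_0^\ell$ have nonzero homology in all degrees $k\geq3$ between them. In degrees $1$ and $2$ the homology vanishes by Theorem \ref{main-thm} and Lemma \ref{cells}, because $L_P$ is zero below degree $3$ for $P\neq1$; this is Howlett's result \cite{howlett}.

Now let $p\geq5$. By the K\"unneth theorem, $W(I_2(p))^r$ has nonzero $p$-local homology in degrees $3r,\dots,4r-1$. These cover all positive degrees except $1,2,4,5,8$. For these five values $n(r,k)=0$ for all $r$, so Proposition \ref{not-free} gives vanishing whenever $k\leq2(p-2)$. The only case left is $k=8$ with $p=5$, and here $H_8(W(\widetilde A_5),\Z_{(5)})\cong\Z/5$ by Proposition \ref{first-band}. \qed

\section*{Appendix}
The table treats the exceptional graphs $\Gamma$. For each odd prime $p$ dividing $|W(\Gamma)|$, shown in parentheses, it gives either a proper parabolic subgroup of index prime to $p$ or the subgroup $U$ of Lemma \ref{exceptional}. The entry $D_5$, of index $27$ in $E_6$, is also used for $p=2$.
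\[
\begin{array}{c|l|l|l}
\Gamma&|W(\Gamma)|&\text{index prime to }p&U\\ \hline
E_6&2^7\cdot3^4\cdot5&D_5\ (5)&A_2^3\ (3)\\
E_7&2^{10}\cdot3^4\cdot5\cdot7&E_6\ (3,5),\ A_6\ (7)&\\
E_8&2^{14}\cdot3^5\cdot5^2\cdot7&A_6\ (7)&A_2^4\ (3),\ A_4^2\ (5)\\
F_4&2^7\cdot3^2&&A_2^2\ (3)\\
H_3&2^3\cdot3\cdot5&A_2\ (3),\ I_2(5)\ (5)&\\
H_4&2^6\cdot3^2\cdot5^2&&A_2^2\ (3),\ I_2(5)^2\ (5)
\end{array}
\]

\end{document}
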